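\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The centroid Banach--Mazur distance]{Gr\"unbaum's conjecture on the centroid Banach--Mazur distance when one body is symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1963 Gr\"unbaum conjectured that for any two planar convex bodies $K,L$ with centroids at the origin there is a linear map $A$ with $K\subset AL\subset\frac52K$. The smallest admissible ratio is called the centroid Banach--Mazur distance, and it equals $\frac52$ for the triangle and the parallelogram. The best general estimate so far, obtained by Kominers in 2026, is that this distance is less than $4$. We prove the conjecture when one of the bodies is centrally symmetric. More precisely, we show that the triangle is the unique farthest body from every symmetric planar body, and that the value $\frac52$ is reached only by the parallelogram. The proof rests on approximating an arbitrary convex body by affine-regular hexagons centered at its centroid. As a consequence, the distance between any two planar convex bodies is less than $3$. For two non-symmetric bodies the conjectured constant $\frac52$ remains open.
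\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper a \emph{convex body} is a compact convex subset of $\mathbb{R}^2$ with interior points. We write $\partial K$ for its boundary and $\inte K$ for its interior. The \emph{centroid} of $K$ is the mean of the uniform distribution on $K$. Unless stated otherwise, convex bodies are translated so that the centroid is the origin. In particular, $K$ is \emph{symmetric} if $K=-K$. The \emph{gauge} of $K$ is $\|x\|_K=\min\{r\geq0 : x\in rK\}$.

The \emph{centroid Banach--Mazur distance} of convex bodies $K$ and $L$ is
$$d_c(K,L)=\inf\{r>0 \ : \ K\subset AL\subset rK \text{ for some } A\in GL_2(\mathbb{R})\}.$$
It is symmetric in $K,L$ and depends only on their affine types. If arbitrary translations of the two bodies are also allowed, we get the usual Banach--Mazur distance $d(K,L)$. Thus $d\leq d_c$, with equality when both bodies are symmetric. We refer to the survey of Lassak and Szarek \cite{LS} for these notions. The letter $T$ will always denote a triangle.

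For the usual distance, the position of a symmetric body relative to an arbitrary one is well understood. Gordon, Litvak, Meyer and Pajor \cite{GLMP} proved that in $\mathbb{R}^n$ their distance is at most $n$, and that the simplex attains this value for every symmetric body. Jim\'enez and Nasz\'odi \cite{JN} showed that no other body attains it if the symmetric body is smooth or strictly convex. For two arbitrary planar bodies Lassak \cite{L07} proved that $d(K,L)\leq3$, and Brodiuk, Palko and Prymak \cite{BPP} lowered the bound to $\frac{19-\sqrt{73}}4$. All these arguments choose the center of the homothety freely.

Much less is known when the center has to be the centroid. Gr\"unbaum \cite[pp.~259--260]{G} conjectured that
\begin{equation}\label{conj}
d_c(K,L)\leq\tfrac52
\end{equation}
for all planar convex bodies. He also named a pair for which equality holds. A proof of this last statement was given almost sixty years later.

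\begin{thm}[Lassak \cite{L22a}]\label{lassak}
If $M$ is a parallelogram, then $d_c(T,M)=\frac52$.
\end{thm}

In the other direction, Lassak \cite{L22b} obtained $d_c(K,L)\leq\frac{69}{17}$. A planar convex body lies between two concentric dilates of its ellipse of inertia with ratio $2$ (see \cite{MP}). This gives $d_c(K,L)\leq4$ in general and, together with John's theorem, $d_c(K,L)\leq2\sqrt2$ if $L$ is symmetric. Recently Kominers \cite{K} showed by a compactness argument that the largest value of $d_c$ is strictly smaller than $4$. To our knowledge these are the best estimates available.

Our main result determines the maximal centroid distance between a symmetric and an arbitrary planar convex body, together with all extremal pairs. It confirms \eqref{conj} in this case.

\begin{thm}\label{main}
Let $K,M\subset\mathbb{R}^2$ be convex bodies and let $M$ be symmetric. Then
$$d_c(K,M)\leq d_c(T,M)\leq\tfrac52.$$
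The first inequality is an equality if and only if $K$ is a triangle. The second is an equality if and only if $M$ is a parallelogram.
\end{thm}

The first inequality is a planar, centroid counterpart of the results of \cite{GLMP} and \cite{JN} quoted above. It needs no regularity of $M$, and here the extremal value depends on $M$.

Theorem \ref{main} will be deduced from an approximation result. By a \emph{hexagon} we always mean a linear image of a regular hexagon centered at the origin. The consecutive vertices $a_1,\ldots,a_6$ of a hexagon $H$ satisfy $a_{i-1}+a_{i+1}=a_i$ and $a_{i+3}=-a_i$. The points $a_i+a_{i+1}$ are the tips of the six-pointed star obtained by extending the sides of $H$. They are the vertices of another hexagon, which we denote by $H^*$. The operation $H\mapsto H^*$ commutes with linear maps, and
\begin{equation}\label{star}
H^*\subset2H,\qquad (H^*)^*=3H.
\end{equation}
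If $H=T\cap(-T)$, then $H^*=\conv(T\cup(-T))$. Hence a triangle lies between $H$ and $H^*$. Every other body does strictly better.

\begin{thm}\label{hexagon}
Let $K\subset\mathbb{R}^2$ be a convex body with centroid at the origin which is not a triangle. Then there is a hexagon $H$, centered at the origin, such that
$$H\subset K\subset\inte H^*.$$
\end{thm}

By a theorem of Besicovitch \cite{B}, an affine-regular hexagon can be inscribed in every planar convex body, and the body then lies in the corresponding star. Such hexagons are the main tool of Lassak in \cite{L07} and \cite{L22b}, and our way of comparing two bodies through hexagons (Lemma \ref{chain}) follows his idea. However, the center of an inscribed hexagon is in general not the centroid. The point of Theorem \ref{hexagon} is that the center can be prescribed with no loss in the outer bound $H^*$.

For arbitrary pairs of bodies we do not reach the constant in \eqref{conj}, but we can replace $4$ by $3$.

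\begin{cor}\label{three}
For all convex bodies $K,L\subset\mathbb{R}^2$ we have $d_c(K,L)<3$.
\end{cor}

We also record the two simplest special cases of our results.

\begin{cor}\label{special}
Every planar convex body $K$ contains a parallelogram $M$ and an affine-regular hexagon $H$, both centered at the centroid of $K$, such that $K\subset\frac52M$ and $K\subset2H$.
\end{cor}

In Section \ref{position} we introduce the position of a convex body in which the hexagon of Theorem \ref{hexagon} will be found. In this position three rays cut the body into pieces with prescribed first moments. Section \ref{pieces} contains estimates for such pieces. The results stated above are proved in Section \ref{proofs}, and Section \ref{remarks} describes what is left open.

\section{Balanced position of convex bodies}\label{position}

Fix vectors $u_1,u_2,u_3$ with $u_1+u_2+u_3=0$ and $\det(u_1,u_2)=1$, and let $T=\conv\{u_1,u_2,u_3\}$. Indices are read modulo $3$, so $\det(u_j,u_{j+1})=1$ for each $j$. For a convex body $K$ and $i\neq j$ put
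$$\alpha_j=\max\{r : ru_j\in K\},\qquad K_{ij}=\{(s,t)\in\mathbb{R}^2_+ : su_i+tu_j\in K\},$$
where $\mathbb{R}^2_+$ is the closed positive quadrant. For a compact set $Q\subset\mathbb{R}^2_+$ let
$$\mu(Q)=6\int_Qs\,ds\,dt,\qquad \nu(Q)=6\int_Qt\,ds\,dt.$$
The triangle $\Delta=\{(s,t)\in\mathbb{R}^2_+ : s+t\leq1\}$ has $\mu(\Delta)=\nu(\Delta)=1$. We say that $K$ is in \emph{balanced position} if
\begin{itemize}
\item $\mu(K_{ij})=\nu(K_{ij})=1$ for all $i\neq j$,
\item the numbers $\alpha_j$ satisfy
\begin{equation}\label{second}
\frac1{2\alpha_1^3+1}+\frac1{2\alpha_2^3+1}+\frac1{2\alpha_3^3+1}\leq2.
\end{equation}
\end{itemize}

These conditions come from an extremal problem over linear images. Extracting a decomposition of the identity from such a problem is the classical method of John and Lewis \cite{Le}; see also \cite{GM} and \cite{GLMP}. In our case the decomposition has only three terms, and the assumption on the centroid determines all of them.

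\begin{lem}\label{balanced}
Every convex body with centroid at the origin has a linear image in balanced position.
\end{lem}

\begin{proof}
Consider $\Phi(A)=\int_K\|Ax\|_T\,dx$. This function is continuous and is bounded below by a positive multiple of the norm of $A$, so it attains a minimum on $SL_2(\mathbb{R})$. Replacing $K$ by a linear image, we assume that the minimum is attained at the identity $I$. This remains true after a dilation of $K$, so we may also assume that $\Phi(I)=1$.

Let $v_j$ be the linear functional with $v_j(u_j)=-2$ and $v_j(u_i)=1$ for $i\neq j$. Then $\|x\|_T=\max_jv_j(x)$, and the maximum is attained by $v_j$ on the cone $C_j$ spanned by $u_{j+1},u_{j+2}$. Put $m_j=\int_{K\cap C_j}x\,dx$ and $Rx=\sum_jv_j(x)m_j$. Since the centroid is the origin, $m_1+m_2+m_3=0$. Hence
\begin{equation}\label{Ru}
Ru_j=-3m_j.
\end{equation}

Let $B$ be a matrix with trace zero, let $A=e^{\varepsilon B}$ and write $\theta_j=\det(u_j,Bu_j)$. We claim that, as $\varepsilon\to0$,
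\begin{equation}\label{expansion}
\Phi(A)=\tr(AR)+\frac{\varepsilon^2}2\sum_{j=1}^3\alpha_j^3\theta_j^2+o(\varepsilon^2).
\end{equation}
Indeed, $\tr(AR)=\sum_j\int_{K\cap C_j}v_j(Ax)\,dx$. For $x\in C_j$ we have $\|Ax\|_T=v_j(Ax)$ unless $Ax\notin C_j$. The exceptional points form three thin wedges, the $i$-th of which lies between the rays through $u_i$ and $A^{-1}u_i$. On this wedge the difference of the two integrands is
$$|v_{i+1}(Ax)-v_{i+2}(Ax)|=3|\det(u_i,Ax)|.$$
For $x=pu_i+qu_{i+1}$ we have $\det(u_i,Ax)=p\theta+q\gamma$, where $\theta=\varepsilon\theta_i+O(\varepsilon^2)$ and $\gamma=1+O(\varepsilon)$. The wedge consists of the points with $p\geq0$ and $q$ between $0$ and $-p\theta/\gamma$. Integration in $q$ gives $3p^2\theta^2/(2\gamma)$. By the continuity of the gauge, the boundary of $K$ cuts the wedge at $p=\alpha_i+o(1)$. So the wedge contributes $\frac12\alpha_i^3\theta_i^2\varepsilon^2+o(\varepsilon^2)$, and \eqref{expansion} follows.

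The term of order $\varepsilon$ in \eqref{expansion} must vanish. Thus $\tr(BR)=0$ for all $B$ with trace zero, and $R$ is a multiple of $I$. As $\tr R=\Phi(I)=1$, we get $R=\frac12I$. Now \eqref{Ru} yields $m_j=\frac16(u_{j+1}+u_{j+2})$, which is the first condition of the balanced position.

Since $B^2=-(\det B)I$, we have $\tr(AR)=1-\frac{\varepsilon^2}2\det B+o(\varepsilon^2)$. Minimality therefore gives $\sum_j\alpha_j^3\theta_j^2\geq\det B$. If $B$ has rows $(a,b)$ and $(c,-a)$ in the basis $u_1,u_2$, then $\theta_1=c$, $\theta_2=-b$ and $\theta_3=c-2a-b$. Hence the $\theta_j$ can be prescribed arbitrarily, and
$$\det B=\theta_1\theta_2-\tfrac14(\theta_1+\theta_2-\theta_3)^2=\tfrac14\Big(\sum_j\theta_j\Big)^2-\tfrac12\sum_j\theta_j^2.$$
It follows that $2\sum_j(2\alpha_j^3+1)\theta_j^2\geq\big(\sum_j\theta_j\big)^2$ for all real $\theta_j$. The choice $\theta_j=(2\alpha_j^3+1)^{-1}$ gives \eqref{second}.
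\end{proof}

\section{Estimating the pieces of a balanced body}\label{pieces}

A \emph{piece} is a compact convex set $P\subset\mathbb{R}^2_+$ with $0\in P$ and $\mu(P)=\nu(P)=1$. No assumption on its centroid is made. If $K$ is in balanced position, then $K_{ij}$ is a piece containing $(\alpha_i,0)$ and $(0,\alpha_j)$.

We compare pieces with simple polygons. The \emph{tent} with vertices $(a,0)$, $(x,y)$, $(0,b)\in\mathbb{R}^2_+$ is the set
$$Q=\conv\{0,(a,0),(x,y)\}\cup\conv\{0,(x,y),(0,b)\}.$$
It need not be convex. Adding the moments of the two triangles we get
\begin{equation}\label{tent}
\mu(Q)=ay(a+x)+bx^2,\qquad \nu(Q)=ay^2+bx(b+y).
\end{equation}
We say that $P$ \emph{crosses $Q$ once} if there is a ray from the origin in $\mathbb{R}^2_+$, possibly a coordinate axis, such that up to null sets $Q\subset P$ below the ray and $P\subset Q$ above it. The next lemma is the familiar sign change argument, as in Karlin and Novikoff \cite{KN}.

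\begin{lem}\label{crossing}
Suppose that a piece $P$ crosses a tent $Q$ once and that $\mu(Q)=1$. Then $\nu(Q)\geq1$, with equality only if $P=Q$ up to a null set.
\end{lem}

\begin{proof}
If the ray is the $t$-axis, then $Q\subset P$, and $\mu(Q)=\mu(P)$ forces $P=Q$ up to a null set. Otherwise the ray has the equation $t=\theta s$ with $\theta\geq0$. The function $(t-\theta s)(\mathbf 1_Q-\mathbf 1_P)$ is then non-negative almost everywhere, and its integral is $\frac16(\nu(Q)-1)$.
\end{proof}

The crossing condition will always be checked by the following observation. Let $z,z'\in\mathbb{R}^2_+$ be linearly independent and let $z\in P$. By convexity, $P$ meets the segment $[z,z']$ in a segment $[z,z'']$. Between the rays through $z$ and $z''$ the triangle $\conv\{0,z,z'\}$ is contained in $P$. Between the rays through $z''$ and $z'$ it contains $P$.

Let us define two polynomials:
\begin{align*}
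F(a,x,y)&=\big(1-ay(a+x)\big)^2+x^2y(1-a^2y)-x^3,\\
G(a,b,\kappa)&=(1-\kappa)^2-4b^3+a^2(3b-a\kappa)(b^3+\kappa).
\end{align*}
The first one restricts the points of a piece, and the second one restricts the half-planes containing it.

\begin{lem}\label{FG}
Let $P$ be a piece and let $(a,0)\in P$.
\begin{enumerate}
\item We have $a\leq1$, and $a=1$ only if $P=\Delta$.
\item If $a,x,y>0$ and $(x,y)\in P$, then $F(a,x,y)\geq0$.
\item If $\frac12\leq b<1$, $\kappa\leq1$ and $P\subset\{t\leq b+\kappa s\}$, then $G(a,b,\kappa)\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $(1,0)\in P$, the observation applied to the segment from $(1,0)$ to $(0,1)$ shows that $P$ crosses the tent $\Delta$ once. By Lemma \ref{crossing}, $P=\Delta$.

(2) The triangle $\conv\{0,(a,0),(x,y)\}$ lies in $P$, so $u=1-ay(a+x)$ is non-negative. Let $Q$ be the tent with vertices $(a,0)$, $(x,y)$, $(0,u/x^2)$. Then $\mu(Q)=1$ by \eqref{tent}. If $u=0$, then $Q\subset P$. If $u>0$, we apply the observation to the second side of the tent. In both cases $P$ crosses $Q$ once, so
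$$1\leq\nu(Q)=ay^2+\frac{u^2}{x^3}+\frac{uy}x.$$
Multiplying by $x^3$ and using $u+axy=1-a^2y$, we obtain the claim.

(3) By continuity we may assume that $a>0$. Put $D=b+a\kappa$. This number is non-negative because $(a,0)\in P$. For $x\geq0$ with $y=b+\kappa x\geq0$ let $Q_x$ be the tent with vertices $(a,0)$, $(x,y)$, $(0,b)$. By \eqref{tent},
$$\mu(Q_x)=a^2b+Dx(x+a),\qquad \nu(Q_x)=ab^2+Dx(2b+\kappa x).$$
Part (1) gives $\mu(Q_0)=a^2b<1$. If $\kappa\geq0$, then $\mu(Q_x)\to\infty$ as $x\to\infty$. If $\kappa<0$, then $Q_{-b/\kappa}$ contains $P$. Hence we can fix $x$ with $\mu(Q_x)=1$. Above the ray through $(x,y)$ we have $P\subset Q_x$. If $y>0$, the observation applies to the first side of the tent. Thus $P$ crosses $Q_x$ once and $\nu(Q_x)\geq1$.

Write
$$X=Dx,\qquad E=2b-a\kappa,\qquad N=1-ab^2-\kappa(1-a^2b).$$
The equation $\mu(Q_x)=1$ means that $Dx^2=1-a^2b-aX$. Substituting this into $\nu(Q_x)\geq1$ gives $EX\geq N$. Multiplying the same equation by $D$ gives $X^2+aDX=D(1-a^2b)$, and therefore
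$$(N-EX)(N+EX+aDE)=N^2+aDEN-DE^2(1-a^2b)=G(a,b,\kappa).$$
The last equality is a polynomial identity in $a,b,\kappa$, obtained by expanding.

It remains to see that $N+EX+aDE\geq0$. We have $X\geq0$, and $E\geq0$ since $a\kappa\leq1\leq2b$. If $\kappa\leq0$, then $N>0$ and we are done. If $0<\kappa\leq1$, then
$$N+aDE=1-\kappa+a(b^2+a\kappa E)\geq0. \qedhere$$
\end{proof}

The three pieces of a convex body are not independent, because neighboring pieces share a supporting line. Let $K$ be in balanced position. For each $j$ choose a linear functional $\ell_j$ with $\ell_j(u_j)=1$ and $\ell_j\leq\alpha_j$ on $K$, and put $\kappa_{ij}=-\ell_j(u_i)$. Then
\begin{equation}\label{slopes}
K_{ij}\subset\{t\leq\alpha_j+\kappa_{ij}s\},\qquad \kappa_{ij}+\kappa_{kj}=1\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Part (3) of Lemma \ref{FG} has the following consequence. If $a\geq0$, $\frac12\leq b<1$, $\kappa\leq1$ and $G(a,b,\kappa)>0$, then
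\begin{equation}\label{rule}
\text{the inequalities }\ \alpha_i\geq a,\ \ \alpha_j\leq b,\ \ \kappa_{ij}\leq\kappa\ \text{ cannot all hold.}
\end{equation}
Since $G(0,b,\kappa_{kj})=\kappa_{ij}^2-4b^3$, we get in particular that for $\frac12\leq b<1$
\begin{equation}\label{slopebound}
\alpha_j\leq b\quad\Longrightarrow\quad\kappa_{ij}\leq2b^{3/2}.
\end{equation}

\begin{lem}\label{ends}
If $K$ is in balanced position, then either all three numbers $\alpha_j$ are at least $\frac47$, or all of them lie in $[\frac12,\frac56]$.
\end{lem}

\begin{proof}
Suppose first that $\alpha_1<\frac12$. By \eqref{slopes} we may assume that $\kappa_{21}\leq\frac12$, and by \eqref{slopebound} we have $\kappa_{31}\leq2^{-1/2}<\frac34$. Since
$$G\big(\tfrac35,\tfrac12,\tfrac12\big)=\tfrac1{50}>0,\qquad G\big(\tfrac34,\tfrac12,\tfrac34\big)=\tfrac{49}{2048}>0,$$
rule \eqref{rule} gives $\alpha_2<\frac35$ and $\alpha_3<\frac34$. The sum in \eqref{second} then exceeds $\frac45+\frac{125}{179}+\frac{32}{59}>2$, a contradiction. By symmetry, $\alpha_j\geq\frac12$ for every $j$.

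Now suppose that one of the numbers, say $\alpha_1$, is less than $\frac47$. We have
$$G\big(\tfrac12,\tfrac47,\tfrac15\big)=0.049\ldots>0,\qquad G\big(\tfrac56,\tfrac47,\tfrac45\big)=0.011\ldots>0.$$
By the first inequality and \eqref{rule}, both $\kappa_{21}$ and $\kappa_{31}$ exceed $\frac15$. Their sum is $1$, so both are less than $\frac45$. By the second inequality and \eqref{rule}, $\alpha_2<\frac56$ and $\alpha_3<\frac56$.
\end{proof}

In each of the two cases we now find an inner and an outer bound for $K$. We begin with the inner one.

\begin{lem}\label{inner}
Let $(a,c)=(\frac47,1)$ or $(a,c)=(\frac12,\frac{20}{21})$. If a piece $P$ contains $(a,0)$ and $(0,a)$, then it contains $(\frac c3,\frac{2c}3)$.
\end{lem}

\begin{proof}
Assume the contrary. Then there are $p,q$ such that $ps+qt<1$ on $P$ and $p+2q=3/c$. As $(\frac12,0)\in P$, we have $p<2$ and hence $q>\frac12$. So $P$ lies strictly below the line
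$$t=b+\kappa s,\qquad b=\frac1q<2,\quad\kappa=2-\frac{3b}c.$$
Moreover $b>a$, since $(0,a)\in P$.

If $1\leq b<2$, then $P$ lies strictly below the line $t=b+(2-3b)s$. Comparing $P$ with the triangle that this line cuts from the quadrant, we get
$$\mu(P)<\frac{b^3}{(3b-2)^2}\leq1,$$
because $(3b-2)^2-b^3=(b-1)(8b-b^2-4)\geq0$. This is a contradiction.

If $a<b<1$, then $\kappa\leq\frac12$. By part (3) of Lemma \ref{FG} it is enough to show that $G(a,b,\kappa)>0$. For the first pair of constants
$$G\big(\tfrac47,b,2-3b\big)=\tfrac1{343}(1-b)^2(528b^2-444b+87).$$
The last factor equals $\frac{279}{49}$ at $b=\frac47$ and increases from there on. For the second pair write $b=\frac12+h$ with $0<h<\frac12$. Then, with exact coefficients,
$$4G\big(\tfrac12,b,2-\tfrac{63}{20}b\big)=0.030625+1.91625h+6.64125h^2-7.85h^3+4.575h^4.$$
This is positive, since $7.85h<6.64125$.
\end{proof}

\begin{lem}\label{outer}
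Let $K\neq T$ be in balanced position and let $i\neq j$.
\begin{enumerate}
\item The piece $K_{ij}$ contains no point $(1,y)$ with $0\leq y\leq1$.
\item If $\alpha_i\leq\frac56$, then $K_{ij}$ contains no point $(\frac{20}{21},y)$ with $0\leq y\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{ends}, $(\frac12,0)\in K_{ij}$.

(1) If $\alpha_i\geq1$, then by part (1) of Lemma \ref{FG} both pieces adjacent to $u_i$ are equal to $\Delta$. Then $\alpha_1=\alpha_2=\alpha_3=1$, so the third piece is also $\Delta$ and $K=T$. This excludes $y=0$. For $0<y\leq1$ we have $F(\frac12,1,y)=\frac5{16}y^2-\frac12y<0$, and part (2) of Lemma \ref{FG} applies.

(2) Put $c=\frac{20}{21}$ and suppose that $(c,y)\in K_{ij}$ with $0\leq y\leq1$. We use two implications.

First, $F(a,c,y)$ is a convex quadratic function of $y$. So part (2) of Lemma \ref{FG} shows that for $0<y'<y''$
$$\alpha_i\geq a,\quad y\leq y'',\quad F(a,c,y')<0,\quad F(a,c,y'')<0\quad\Longrightarrow\quad y<y'.$$
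Second, applying $\ell_i$ to the point $cu_i+yu_j\in K$ gives $c\leq\alpha_i+\kappa_{ji}y$. So \eqref{slopebound} shows that for $\frac12\leq b<1$
$$y\leq y',\quad b+2b^{3/2}y'<c\quad\Longrightarrow\quad\alpha_i>b.$$
We start from $\alpha_i\geq\frac12$, $y\leq1$ and apply both implications with the data in each row of the following table in turn. The decimal entries are rounded upwards, and $c>0.952$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
a & y' & y'' & F(a,c,y') & F(a,c,y'') & b & b+2b^{3/2}y'\\ \hline
1/2 & 1/3 & 1 & -0.012 & -0.108 & 3/5 & 0.910\\
3/5 & 1/6 & 1/3 & -0.008 & -0.122 & 18/25 & 0.924\\
18/25 & 1/10 & 1/6 & -0.004 & -0.086 & 4/5 & 0.944\\
4/5 & 1/13 & 1/10 & -0.001 & -0.039 & 5/6 & 0.951
\end{array}
$$
The conclusions of each row are the assumptions of the next one. The last row gives $\alpha_i>\frac56$, contrary to our assumption.
\end{proof}

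\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{hexagon}]
By Lemma \ref{balanced} we may assume that $K$ is in balanced position. Let $H_0=T\cap(-T)$. The vertices of $H_0$ are the six points $\frac13u_i+\frac23u_j$ with $i\neq j$. The vertices of $H_0^*$ are $\pm u_1,\pm u_2,\pm u_3$. Since $u_i+u_j=-u_k$ for $\{i,j,k\}=\{1,2,3\}$, the boundary of $H_0^*$ consists of the points $u_i+yu_j$ with $i\neq j$ and $0\leq y\leq1$.

Put $c=1$ if all $\alpha_j$ are at least $\frac47$. Otherwise all $\alpha_j$ lie in $[\frac12,\frac56]$ by Lemma \ref{ends}, and we put $c=\frac{20}{21}$. Let $H=cH_0$. Lemma \ref{inner}, applied to each of the six sets $K_{ij}$, shows that $K$ contains the vertices of $H$. By Lemma \ref{outer}, $K$ does not meet the boundary of $H^*=cH_0^*$. As $K$ is connected and contains the origin, $K\subset\inte H^*$.
\end{proof}

For a convex body $K$ define
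$$\sigma(K)=\inf\{r>0 \ : \ H\subset K\subset rH^*\text{ for some hexagon }H\}.$$
This is a linear invariant. We have $\sigma(T)\leq1$, and Theorem \ref{hexagon} says that
\begin{equation}\label{sigma}
\sigma(K)<1\quad\text{if $K$ is not a triangle.}
\end{equation}

\begin{lem}\label{chain}
For all convex bodies $K,L$ we have $d_c(K,L)\leq3\sigma(K)\sigma(L)$. If $M$ is symmetric, then $d_c(T,M)=3\sigma(M)$.
\end{lem}

\begin{proof}
Let $r>\sigma(K)$ and $r'>\sigma(L)$, and take a hexagon $H$ with $H\subset K\subset rH^*$. All hexagons are linearly equivalent, so some linear image $L'$ of $L$ satisfies $rH^*\subset L'\subset r'(rH^*)^*$. By \eqref{star},
$$K\subset L'\subset3rr'H\subset3rr'K.$$
This proves the first statement, and in particular $d_c(T,M)\leq3\sigma(M)$.

Conversely, suppose that a linear image $M'$ of $M$ satisfies $M'\subset T\subset rM'$, and let $H=T\cap(-T)$. By symmetry, $M'\subset H$ and $H^*\subset rM'$. The hexagon $H_1=\frac1rH^*$ has $H_1^*=\frac3rH$, so $H_1\subset M'\subset\frac r3H_1^*$. Hence $3\sigma(M)\leq r$.
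\end{proof}

It remains to estimate $\sigma$ for symmetric bodies.

\begin{lem}\label{symmetric}
If $M$ is symmetric and is not a parallelogram, then $\sigma(M)<\frac56$.
\end{lem}

\begin{proof}
Call a hexagon $H$ \emph{inscribed} if its vertices $a_1,\ldots,a_6$ lie on $\partial M$. For such a hexagon put
$$w_i=\max\big\{\max\{s+\tfrac t2,\ t+\tfrac s2\} \ : \ s,t\geq0,\ sa_i+ta_{i+1}\in M\big\},$$
so that $w_{i+3}=w_i$. For $s,t\geq0$ the gauge of $H^*$ at $sa_i+ta_{i+1}$ is $\frac23\max\{s+\frac t2,t+\frac s2\}$. Therefore
\begin{equation}\label{w}
\sigma(M)\leq\tfrac23\max\{w_1,w_2,w_3\}.
\end{equation}

Note that $s,t\leq1$ in the definition of $w_i$. Indeed, if $x=sa_i+ta_{i+1}\in M$, then $M$ contains
$$\frac{x+ta_{i-1}}{1+t}=\frac{s+t}{1+t}\,a_i,$$
and so $s\leq1$. The bound for $t$ follows in the same way.

We claim that at most one of $w_1,w_2,w_3$ is at least $\frac54$. If not, after shifting the indices we have $w_1,w_2\geq\frac54$. Choose linear coordinates in which $a_1=(1,\frac12)$, $a_2=(0,1)$ and $a_3=(-1,\frac12)$. There is a point
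$$x=sa_2+ta_1=\big(t,s+\tfrac t2\big)\in M,\qquad s,t\in[0,1],$$
with $s+\frac t2\geq\frac54$ or $t+\frac s2\geq\frac54$. In both cases $t>0$. In the second case $s+\frac t2\geq\frac52-\frac32t\geq1$. Thus the first coordinate of $x$ is positive and the second is at least $1$, with equality only if $x=(1,1)$. Likewise, $M$ contains a point $x'$ whose first coordinate is negative and whose second is at least $1$, with equality only if $x'=(-1,1)$.

The segment $[x,x']$ cannot pass above the boundary point $a_2$. Hence $x=(1,1)$ and $x'=(-1,1)$, and $M$ contains the square $[-1,1]^2$. Each side of this square has one of the boundary points $\pm a_1,\pm a_2$ in its relative interior, so it lies on a supporting line of $M$. Then $M$ is the square, which was excluded. The claim is proved.

In view of the claim and \eqref{w}, it suffices to find an inscribed hexagon for which the maximum of $w_1,w_2,w_3$ is attained at least twice. We show that such a hexagon exists for every symmetric body. Observe that
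$$w_i=\max_{0\leq\tau\leq1}\frac{\max\{1-\frac\tau2,\frac{1+\tau}2\}}{\|(1-\tau)a_i+\tau a_{i+1}\|_M}$$
depends continuously on the body and on the hexagon.

Assume first that $M$ is strictly convex, and let $a\in\partial M$. The length of a chord of $M$ parallel to $a$ decreases strictly from $2|a|$ to $0$ as the chord moves away from the origin. So there is exactly one inscribed hexagon, numbered counterclockwise, with $a_1=a$. By uniqueness and compactness it depends continuously on $a$. If the maximum were always attained at a single index, that index would be a locally constant function on $\partial M$, and hence constant. This is impossible, because replacing $a_1$ by $a_2$ permutes $w_1,w_2,w_3$ cyclically.

For a general $M$ we apply this to the unit balls of the strictly convex norms $\|x\|_M+\frac1n|x|$ and take a convergent subsequence of the hexagons obtained. In the limit $\|a_1\|_M=\|a_2\|_M=\|a_2-a_1\|_M=1$, so $a_1,a_2$ are linearly independent. The limit is thus an inscribed hexagon, and it has the required property by continuity.
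\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is a triangle, the first inequality is an equality. Otherwise Lemma \ref{chain} and \eqref{sigma} give
$$d_c(K,M)\leq3\sigma(K)\sigma(M)<3\sigma(M)=d_c(T,M).$$
If $M$ is a parallelogram, then $d_c(T,M)=\frac52$ by Theorem \ref{lassak}. Otherwise $d_c(T,M)=3\sigma(M)<\frac52$ by Lemma \ref{symmetric}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{three} and \ref{special}]
Two triangles are at distance $1$. For every other pair, Lemma \ref{chain} and \eqref{sigma} give $d_c(K,L)\leq3\sigma(K)\sigma(L)<3$. The infimum defining $d_c$ is attained by compactness, so the parallelogram in Corollary \ref{special} is provided by Theorem \ref{main}. The hexagon is provided by Theorem \ref{hexagon} and \eqref{star}; if $K$ is a triangle, we take $H=K\cap(-K)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

We have not proved Gr\"unbaum's conjecture in full. Our results place the largest value of $d_c$ between $\frac52$ and $3$, and they show that in any counterexample both bodies are non-symmetric. More precisely, by Lemma \ref{chain} the inequality \eqref{conj} holds whenever $\sigma(K)\sigma(L)\leq\frac56$. A counterexample would therefore have to consist of two bodies with $\sigma>\frac56$. The next case to consider seems to be that of a triangle and a non-symmetric body. Hexagons alone cannot settle it, since they do not distinguish $K$ from $-K$.

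Because $d\leq d_c$, a complete proof of \eqref{conj} would also improve the bound $\frac{19-\sqrt{73}}4\approx2.614$ of \cite{BPP} for the usual Banach--Mazur distance. It would also be interesting to know whether the first inequality of Theorem \ref{main} holds in higher dimensions, that is, whether the simplex is farthest in the centroid distance from every symmetric convex body in $\mathbb{R}^n$.

\end{document}
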